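\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Ea}{\mathcal{E}}
\newcommand{\Da}{\mathcal{D}}
\newcommand{\Ia}{\mathcal{I}}
\newcommand{\La}{\mathcal{L}}

\begin{document}

\title{Locality of the ground state transform and a quasi-polynomial sampler for many-body Feynman-Kac measures on path spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Particle approximations of Feynman-Kac measures become exponentially expensive when the reference process has many interacting coordinates. The ground state transform removes the need for a population, but its jump rates are unknown functions of all the coordinates. We study these rates for spin flip models on $\ZZ^d$ with a finite range potential of arbitrary strength and sign. We first show, with no further assumption, that they are local on average. Our main theorem assumes a spectral gap, and that the ground state measure relaxes in polynomial time in boxes and annuli under most boundary conditions. Each rate then depends only on nearby spins, up to a stretched exponential error. The proof rests on a Caccioppoli inequality for the ground state, which needs only the gap. When these conditions hold along a path of potentials starting at the free model, we sample the stationary Feynman-Kac path measure in total variation, in quasi-polynomial time, from the potentials alone. The sampler checks its own accuracy and remains correct under the gap condition only.\\

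\emph{Keywords}: Feynman-Kac formulae, $h$-processes, diffusion Monte Carlo, stoquastic Hamiltonians, Gibbs-Glauber dynamics, Caccioppoli inequalities, curse of dimensionality.\\

\emph{Mathematics Subject Classification}: 60K35, 47D08, 65C05, 82B10.
\end{abstract}

\section{Introduction}

Feynman-Kac measures weight the trajectories of a Markov process by the exponential of an integrated potential. In quantum physics they represent the ground states of Hamiltonians with no sign problem, also called stoquastic Hamiltonians. They are usually computed with a population of walkers that are killed and duplicated according to the potential; see the books~\cite{d04,d13} and the article~\cite{cdm}.

Arnaudon and Del Moral~\cite{adm} proved a duality formula for these particle systems in continuous time, and derived from it a Gibbs sampler on path space. With $N$ particles and a horizon $t$, each iteration contracts the total variation distance by a factor $c(t\vee1)/N$. Their constant $c$ is exponential in the oscillation of the potential. For $n$ interacting spins this oscillation is of order $n$, so the estimate asks for exponentially many particles. Diffusion Monte Carlo does show this exponential growth~\cite{nemec}.

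The ideal remedy is to guide the walkers with the ground state $\psi$. The weighted process then becomes a Markov process, the $h$-process, and a single walker suffices. Its jump rates are ratios of values of $\psi$. Bravyi, Gosset and Liu~\cite{bgl} showed that a gapped stoquastic ground state can be sampled efficiently when such ratios are supplied. The problem is to obtain them.

This would be feasible if each ratio depended only on nearby spins. Hastings~\cite{hastings16} proved a property of this kind for non-negative one dimensional states with zero correlation length, and asked about higher dimensions. Further evidence is given in~\cite{lin,yang}. Yang, Soleimanifar, Bergamaschi and Preskill~\cite{yang} also show that conditional independence, when it is assumed, yields small neural representations of the state.

The aim of this article is to derive locality from dynamical properties of the model, in every dimension, and to turn it into a sampler. The difficulty is that a spectral gap controls ordinary correlations, whereas a ratio of amplitudes is a conditional probability given all the other spins. Conditioning on so many variables can create long range dependence. We have no small parameter or correlation inequality with which to exclude it. We use instead an energy balance: the influence of the spins outside a box on a given rate equals a flux through the boundary of the box (theorem~\ref{theo-cacc}).

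\subsection{Statement of the main results}

Let $\Lambda\subset\ZZ^d$ be a set of $n$ sites and let $S=\{-1,1\}^\Lambda$. Distances are taken in the supremum norm, and $B(j,\rho)$ is the set of sites of $\Lambda$ within distance $\rho$ of $j$. We write $x^i$ for the configuration $x$ with spin $i$ flipped, and set $\sigma_if(x)=f(x^i)$ and $\nabla_i=\sigma_i-1$. The reference process $X_t$ flips each spin independently at unit rate. Its generator and the potential are
\begin{equation}\label{model}
L=\sum_{i\in\Lambda}\nabla_i,\qquad V=\sum_{i\in\Lambda}V_i,\qquad 0\le V_i\le v,\qquad V_i\ \mbox{depends only on the spins in}\ B(i,R).
\end{equation}
Here $v\ge1$ and the integer $R\ge 1$ are arbitrary. The Feynman-Kac measure with horizon $T$ is
$$
\QQ_T(F)~\propto~\EE\Big(F\big((X_u)_{u\le T}\big)\exp\Big[-\int_0^TV(X_u)\,du\Big]\Big).
$$

Let $E_0$ be the lowest eigenvalue of $-L+V$. Let $\psi$ be its positive eigenvector, normalized so that $\pi=\psi^2$ is a probability measure. The $h$-process is the $\pi$-reversible process with generator
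$$
\La=\sum_{j\in\Lambda}r_j\nabla_j\qquad\mbox{with}\qquad r_j(x)=\psi(x^j)/\psi(x).
$$
We denote by $\PP^\psi_t$ the law of its stationary trajectories on $[0,t]$. By the Perron-Frobenius theorem, $\PP^\psi_t$ is the limit as $T\to\infty$ of the law of $(X_{T/2+u})_{u\le t}$ under $\QQ_T$.

For $D\subset\Lambda$, let $\pi_D$ be the marginal of $\pi$ on $D$, and let $E_D$ be the conditional expectation under $\pi$ given the spins in $D$. For $j\in D$ we define the marginal rate and its defect by
$$
r_j^D(x)=\sqrt{\frac{\pi_D(x^j)}{\pi_D(x)}}\qquad\mbox{and}\qquad \delta_j(D)=\pi\left(\frac{(r_j-r_j^D)^2}{2\,r_j^D}\right).
$$
We abbreviate $\delta_j(B(j,\rho))$ to $\delta_j(\rho)$. All these rates are bounded above and below, so $\delta_j(\rho)$ is comparable to the mean square error made by ignoring the spins beyond distance $\rho$. Our first result holds for every model of the form (\ref{model}).

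\begin{theo}[Average locality]\label{theo-area}
For any integer $\rho\ge1$ we have
$$
\frac1n\sum_{j\in\Lambda}\delta_j(\rho)\le\frac{2dRv}{\rho}.
$$
\end{theo}

The proof is given in section~\ref{sec-area}. This rate is too slow for sampling in total variation, which requires an error much smaller than $1/n$ at each site.

For $A\subset\Lambda$, consider the Dirichlet form
$$
\Ea_A(f)=\frac12\sum_{i\in A}\pi\big(r_i\,(\nabla_if)^2\big).
$$
We write $\Vert\cdot\Vert_p$ for the norm of $L^p(\pi)$. The first regularity condition is the spectral gap of $-L+V$.

\medskip
\noindent$(H_1)$\quad There is $\gamma>0$ such that $\gamma\,\Vert f-\pi(f)\Vert_2^2\le\Ea_\Lambda(f)$ for every function $f$.
\medskip

The second condition excludes bottlenecks in the Gibbs-Glauber dynamics of $\pi$ restricted to a region.

\medskip
\noindent$(H_2)$\quad There are constants $\kappa\ge1$, $m\ge0$ and a non-increasing function $\beta\ge 0$ with the following property. For any $\ell\ge1$, any set $A$ of the form $B(j,\ell)$ or $B(j,\ell)\setminus B(j,s)$, and any function $f$,
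\begin{equation}\label{H2}
\Vert f-E_{\Lambda\setminus A}f\Vert_2^2\le\kappa\,\ell^m\,\Ea_A(f)+\beta(\ell)\,\Vert f\Vert_\infty^2 .
\end{equation}

For instance, (\ref{H2}) holds if the dynamics in $A$ with frozen exterior has relaxation time at most $\kappa\ell^m$, except for a set of exteriors of probability at most $\beta(\ell)$. The main result of the article is the following theorem.

\begin{theo}[Locality of the ground state transform]\label{theo-local}
Assume $(H_1)$ and $(H_2)$, and set $a=1/(d(m+d+4))$. For any site $j$ and any integer $\rho\ge1$ we have
$$
\delta_j(\rho)\le C\left(e^{-\rho^a}+\rho^{m+1}\beta(\rho^a)\right).
$$
The constant $C$ depends only on $(d,R,v,\gamma,\kappa,m)$.
\end{theo}

The proof is given in section~\ref{sec-estimates}. The conditional probability of $x_j$ given all the other spins is $1/(1+r_j(x)^2)$. The theorem therefore says that $\pi$ is an approximate Markov field in the single site sense, with constants that do not depend on the volume.

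To state the algorithmic consequence, consider a path of potentials $(V^\theta)_{\theta\in[0,1]}$ of the form (\ref{model}), with $V^0$ constant and $V^1=V$. We assume that the first two derivatives of each $V^\theta_i$ in $\theta$ are bounded by $v$. We also assume that $V_i^\theta$ and $\partial_\theta V^\theta_i$ can be evaluated to $b$ digits in time polynomial in $b$. A superscript $\theta$ indicates the objects attached to $V^\theta$.

\begin{theo}[Sampling on path space]\label{theo-sampler}
Assume that $(H_1)$ holds for all $\theta$ with the same known $\gamma$. Let $t\ge0$ and $\epsilon\in(0,1/2)$, and set $\lambda=\log(3n(1+t)/\epsilon)$. There is a randomized algorithm which, given the path of potentials, returns a trajectory whose law is within $\epsilon$ of $\PP^\psi_t$ in total variation. Its expected running time is at most
$$
\exp\big(C(\rho_\star+\lambda)^C\big),\qquad\mbox{where}\qquad\rho_\star=\min\Big\{\rho\ge1:\ \sup_{j,\theta}\delta^\theta_j(\rho)\le e^{-C\lambda}\Big\}
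$$
and $C$ depends only on $(d,R,v,\gamma)$.

In particular, suppose that $(H_2)$ also holds uniformly in $\theta$, with $\beta(\ell)\le\kappa e^{-\ell^b}$ for some $b>0$. Then the expected running time is at most $\exp(C'\lambda^{C'})$, where $C'$ depends also on $(\kappa,m,b)$.
\end{theo}

The proof is given in section~\ref{sec-sampler}. If $\beta$ only decays faster than every power, the two theorems give a running time $\exp(e^{o(\lambda)})$.

Three limitations should be stated plainly. We have not been able to remove $(H_2)$, and we do not know whether the gap alone implies a stretched exponential bound on $\delta_j(\rho)$. The running time is quasi-polynomial, not polynomial. Finally, we sample the stationary measure $\PP_t^\psi$, and make no claim about $\QQ_T$ near the ends of its time interval.

\subsection{Illustrations and comments}

\subsubsection{Some classes of models}

The family (\ref{model}) contains every transverse field Ising model with finite range couplings, frustrated or not, and with arbitrary multi-spin terms.

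Let $\Phi$ be a classical finite range energy and take $V_i=\exp(-\nabla_i\Phi/2)$. Then $\pi\propto e^{-\Phi}$. In this case $(H_1)$ and $(H_2)$ with $m=0$ and $\beta=0$ follow from the uniform spectral gap condition for Glauber dynamics studied in~\cite{sz,ly}. At weak coupling, expansions of Kirkwood-Thomas type~\cite{kt} show that $\pi$ is a Gibbs measure with a small interaction, and both conditions hold again. In these two examples locality can be read from a formula for $\psi$. Theorem~\ref{theo-local} does not use such a formula. Verifying $(H_2)$ for a given model outside these regimes remains a separate problem.

The two conditions are not a disguised form of the conclusion. The Gibbs measure of the Sherrington-Kirkpatrick model at high temperature satisfies uniform Poincar\'e inequalities under all conditionings~\cite{ekz}, yet its rates are not local at all. What excludes this behaviour here is the finite range of $V$.

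\subsubsection{Practical and numerical aspects}

The defect $\delta_j(\rho)$ is a function of the reduced state of $\psi$ on $B(j,\rho)$; see (\ref{defect}). The algorithm computes it, and increases $\rho$ until it is small. It therefore never relies on $(H_2)$ for correctness. That condition serves only to bound the radius at which the search stops, and it is used only at scales polynomial in $\lambda$.

The expensive part is the construction of the tables of local rates. Once they are available, each unit of simulated time costs $O(n)$ table lookups, with one walker and no resampling. We have not optimized any exponent.

\subsubsection{Comparisons with earlier simulation results}

Efficient samplers are known for weakly interacting systems~\cite{mw}, at high temperature~\cite{mann}, for ferromagnets~\cite{bravyi}, for one dimensional chains at moderate inverse temperature~\cite{ch}, and for frustration free adiabatic paths~\cite{bt}. Other results take as input the amplitude ratios~\cite{bgl} or a guiding state with pointwise guarantees~\cite{bravyi}. Theorem~\ref{theo-sampler} assumes none of these structures.

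Local expectations along a gapped path can be computed by the method of Osborne~\cite{osborne}, which we use as a subroutine. They do not by themselves give samples of the whole configuration, and theorem~\ref{theo-local} supplies the missing step. Some restriction on the model is necessary. Path integral Monte Carlo can fail on gapped paths~\cite{hastings13}, and there are superpolynomial lower bounds in oracle models without lattice geometry~\cite{ghv,hls}.

Several ingredients of the proofs are borrowed. The Gaussian filter of section~\ref{sec-inverse} comes from quasi-adiabatic continuation~\cite{hw}. Kitaev~\cite[Appendix D]{kitaev} used such filters to write a gapped Hamiltonian as a sum of quasi-local terms that annihilate its ground state. The iteration in section~\ref{sec-estimates} is the hole filling argument of Widman~\cite{widman}. Theorem~\ref{theo-area} uses the convexity of the kinetic energy, as in~\cite{ho}. To our knowledge, theorem~\ref{theo-cacc} and its consequences are new.

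\section{Some preliminary results}

\subsection{Basic notation}

We write $\langle\cdot,\cdot\rangle$ for the Euclidean inner product on functions on $S$, and $\Vert\cdot\Vert$ for the associated vector and operator norms. Thus $\Vert f\psi\Vert=\Vert f\Vert_2$. Functions are identified with multiplication operators, and $\langle O\rangle=\langle\psi,O\psi\rangle$. An operator is \emph{supported} in $A$ if it acts as the identity on the coordinates outside $A$.

For $A\subset\Lambda$ we set
$$
h_i=-\sigma_i+V_i-\langle-\sigma_i+V_i\rangle,\qquad H_A=\sum_{i\in A}h_i,\qquad H=H_\Lambda=-L+V-E_0 .
$$
The operator $h_i$ is supported in $B(i,R)$, with $\Vert h_i\Vert\le2+v$ and $\langle h_i\rangle=0$. The semigroup $P_u=e^{u\La}$ of the $h$-process satisfies
\begin{equation}\label{doob}
\psi\,P_uf=e^{-uH}(f\psi),\qquad\mbox{and}\qquad\Ea_\Lambda(f)=\langle f\psi,H(f\psi)\rangle .
\end{equation}
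Condition $(H_1)$ means that $H\ge\gamma$ on $\psi^\perp$. We denote by $H^{-1}$ the inverse of $H$ on $\psi^\perp$, extended by $H^{-1}\psi=0$.

The letters $c,C$ stand for positive constants that may change from line to line. They depend only on $(d,R,v,\gamma)$, and in section~\ref{sec-estimates} also on $(\kappa,m)$.

\begin{lem}\label{lem-ratio}
With $K=2\exp(v(2R+1)^d)$ we have $K^{-1}\le r_j\le K$ for every $j$.
\end{lem}

The proof is in the appendix.

\subsection{Carr\'e du champ forms}

For a real symmetric matrix $W$ on $S$ and a real function $f$, define
\begin{equation}\label{form}
\Da_W(f)=\frac12\sum_{x,y}\psi(x)W(x,y)\psi(y)\,(f(x)-f(y))^2=\langle f^2\psi,W\psi\rangle-\langle f\psi,W(f\psi)\rangle .
\end{equation}
This expression is linear in $W$, and it does not see the diagonal of $W$. In particular
\begin{equation}\label{form-H}
\Da_{H_A}(f)=-\Ea_A(f).
\end{equation}
The first lemma is the only property of the function $r_j$, besides boundedness, that enters the Caccioppoli inequality.

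\begin{lem}\label{lem-annih}
If $N$ is real symmetric and commutes with $\sigma_j$, then $|\Da_N(r_j)|\le(K^2+1)\Vert N\psi\Vert$.
\end{lem}

\begin{proof}
We have $r_j\psi=\sigma_j\psi$. Hence $\langle r_j\psi,N(r_j\psi)\rangle=\langle\psi,N\psi\rangle$, which is at most $\Vert N\psi\Vert$ in absolute value. The other term of (\ref{form}) is at most $K^2\Vert N\psi\Vert$.
\end{proof}

\begin{lem}\label{lem-block}
Let $W$ be real symmetric and supported in $A$. For any real functions $f$ and $w$, setting $g=f-E_{\Lambda\setminus A}f$, we have
$$
|\Da_W(f)|\le\big(\Vert W\Vert+\Vert w\Vert_\infty\big)\Vert g\Vert_2^2+\Vert W\psi-w\psi\Vert\,\Vert g\Vert_\infty^2 .
$$
\end{lem}

\begin{proof}
If $W(x,y)\ne0$, then $x$ and $y$ agree outside $A$. The first expression in (\ref{form}) thus gives $\Da_W(f)=\Da_W(g)$. By the second expression,
$$
\Da_W(g)=\pi(g^2w)+\langle g^2\psi,W\psi-w\psi\rangle-\langle g\psi,W(g\psi)\rangle,
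$$
and we bound the three terms separately.
\end{proof}

\subsection{Propagation and clustering estimates}

We use two published results. The first is the Lieb-Robinson bound~\cite{lr,nsy}. Let $G(u)=\sum_{i}G_i(u)$, where $G_i(u)$ is self-adjoint, continuous in $u$, supported in $B(i,q)$ for some $q\ge1$, and of norm at most $g$. Let $U$ be the unitary evolution generated by $G$ over a time interval of length $\tau$. Let $U_D$ be the evolution generated by the terms with $B(i,q)\subset D$. If $O$ is supported in $A$, and $D$ contains all the sites within distance $p$ of $A$, then
\begin{equation}\label{LR}
\Vert U^*OU-U_D^*OU_D\Vert\le c_d\,|A|\,\Vert O\Vert\exp\Big(c_d\,g\,q^d\,\tau-\frac p{2q}\Big),
\end{equation}
where $c_d$ depends only on $d$.

The second is exponential clustering~\cite{hk,ns}. Under $(H_1)$, if $O$ and $O'$ are supported in disjoint sets $A$ and $A'$, then
\begin{equation}\label{clustering}
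|\langle OO'\rangle-\langle O\rangle\langle O'\rangle|\le C\min(|A|,|A'|)\,\Vert O\Vert\,\Vert O'\Vert\,e^{-c\,\mathrm{dist}(A,A')} .
\end{equation}

\section{Marginal rates}

\subsection{Elementary properties}

\begin{lem}\label{lem-marginal}
For $j\in D$ we have $K^{-1}\le r_j^D\le K$ and
\begin{equation}\label{defect}
\delta_j(D)=\pi(r_j^D)-\pi(r_j)=\sum_{y\in\{-1,1\}^D}\sqrt{\pi_D(y)\pi_D(y^j)}-\langle\sigma_j\rangle .
\end{equation}
The defect $\delta_j(D)$ is non-increasing in $D$, and
\begin{equation}\label{defect-bounds}
\frac1{2K}\,\Vert r_j-r_j^D\Vert_2^2\le\delta_j(D)\le\frac K2\,\Vert r_j-E_Dr_j\Vert_2^2 .
\end{equation}
\end{lem}

\begin{proof}
Summing $\pi(x)r_j(x)^2=\pi(x^j)$ over the spins outside $D$ gives $(r_j^D)^2=E_D(r_j^2)$. This proves the bounds on $r_j^D$. It also gives $\pi(r_j^2/r_j^D)=\pi(r_j^D)$, and (\ref{defect}) follows by expanding the square in the definition of $\delta_j(D)$.

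For $D\subset D'$, Jensen's inequality yields $E_D(r_j^{D'})\le r_j^D$, which is the monotonicity. The lower bound in (\ref{defect-bounds}) is immediate. For the upper bound, integrate
\[
r_j^D-E_Dr_j=\frac{E_D[(r_j-E_Dr_j)^2]}{r_j^D+E_Dr_j}\le\frac K2\,E_D[(r_j-E_Dr_j)^2].\qedhere
\]
\end{proof}

\subsection{An area law for the defects}\label{sec-area}

\begin{proof}[Proof of theorem~\ref{theo-area}]
Cut $\Lambda$ by a grid of cubes of side $\rho$, and let $D(j)$ be the cell containing $j$. Call a site $i$ \emph{split} if $B(i,R)$ meets more than one cell. Let $\phi$ be the product of the functions $\sqrt{\pi_D}$ over all the cells $D$. It is a unit vector.

By (\ref{defect}) we have $\langle\phi,\sigma_j\phi\rangle=\langle\sigma_j\rangle+\delta_j(D(j))$. The difference $\langle\phi,V_i\phi\rangle-\langle V_i\rangle$ vanishes when $i$ is not split, and is at most $v$ otherwise. Therefore
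$$
0\le\langle\phi,H\phi\rangle\le-\sum_j\delta_j(D(j))+v\,\#\{\mbox{split sites}\}.
$$
Since $D(j)\subset B(j,\rho)$, we have $\delta_j(\rho)\le\delta_j(D(j))$. If the grid is shifted uniformly at random, each site is split with probability at most $2dR/\rho$. Averaging over the shift gives the result.
\end{proof}

\section{Perturbation analysis}

Condition $(H_1)$ is in force throughout this section.

\subsection{Local inverses}\label{sec-inverse}

\begin{lem}\label{lem-inverse}
Let $O$ be a real matrix supported in $B(k,2R)$, and let $\ell\ge2R$. There is a real matrix $\Ia_{k,\ell}(O)$ supported in $B(k,\ell)$ such that
$$
\Vert\Ia_{k,\ell}(O)\Vert\le\sqrt{2\ell}\,\Vert O\Vert\qquad\mbox{and}\qquad\Vert\Ia_{k,\ell}(O)\psi-H^{-1}O\psi\Vert\le C\,e^{-c\ell}\,\Vert O\Vert .
$$
It is symmetric when $O$ is antisymmetric, and antisymmetric when $O$ is symmetric. It is given by the formula (\ref{filter}), which involves only $O$ and the potentials $V_i$ with $B(i,R)\subset B(k,\ell)$.
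\end{lem}

The proof is in the appendix.

\subsection{A Caccioppoli inequality}

The next theorem bounds the total influence on $r_j$ of all the spins outside a box by conditional variances along its boundary. It does not use $(H_2)$.

\begin{theo}\label{theo-cacc}
Let $j\in\Lambda$, let $2R\le\ell\le s$ be integers, and set $\partial=B(j,s+R)\setminus B(j,s)$. Then
$$
\Ea_{\Lambda\setminus B(j,s)}(r_j)\le C\,\ell\sum_{k\in\partial}\Vert r_j-E_{\Lambda\setminus B(k,\ell)}\,r_j\Vert_2^2+C\,s^{d-1}e^{-c\ell}.
$$
\end{theo}

\begin{proof}
Set $A=\Lambda\setminus B(j,s)$. The plan is to correct $H_A$ near $\partial$ so that it almost annihilates $\psi$, and then to apply lemma~\ref{lem-annih}.

\medskip\noindent\emph{Step 1: the boundary currents.} Since $H\psi=0$, we have
$$
HH_A\psi=[H,H_A]\psi=\sum_{k\in A}J_k\psi\qquad\mbox{with}\qquad J_k=\sum_{i\in B(j,s)}[h_i,h_k].
$$
The commutator
$$
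[h_i,h_k]=-[\sigma_i,V_k]-[V_i,\sigma_k]
$$
vanishes when $|i-k|>R$. Hence $J_k=0$ unless $k\in\partial$. Each $J_k$ is real, antisymmetric, supported in $B(k,2R)$, and of norm at most $C$. The vector $H_A\psi$ is orthogonal to $\psi$, because $\langle h_i\rangle=0$ for every $i$. We conclude that
\begin{equation}\label{current}
H_A\psi=\sum_{k\in\partial}H^{-1}J_k\psi .
\end{equation}

\noindent\emph{Step 2: two approximations of $H^{-1}J_k\psi$.} The first is local. The matrix $W_k=\Ia_{k,\ell}(J_k)$ is real symmetric and supported in $B(k,\ell)$, and by lemma~\ref{lem-inverse}
\begin{equation}\label{approx1}
\Vert W_k\Vert\le C\sqrt\ell,\qquad\Vert W_k\psi-H^{-1}J_k\psi\Vert\le Ce^{-c\ell}.
\end{equation}

The second is bounded, and uses the Markov property of $P_u$. The function $f_k=J_k\psi/\psi$ is a sum of at most $C$ ratios $r_i$ with bounded coefficients. By lemma~\ref{lem-ratio} we have $\Vert f_k\Vert_\infty\le C$. Antisymmetry of $J_k$ gives $\pi(f_k)=0$. Set
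$$
w_k=\int_0^\ell P_uf_k\,du,\qquad\mbox{so that}\qquad\Vert w_k\Vert_\infty\le C\ell .
$$
By (\ref{doob}) and $(H_1)$,
$$
\Vert w_k\psi-H^{-1}J_k\psi\Vert=\Big\Vert\int_\ell^\infty e^{-uH}J_k\psi\,du\Big\Vert\le Ce^{-\gamma\ell}.
$$
Together with (\ref{approx1}), this gives $\Vert W_k\psi-w_k\psi\Vert\le Ce^{-c\ell}$. Lemma~\ref{lem-block} now yields
\begin{equation}\label{flux}
|\Da_{W_k}(r_j)|\le C\ell\,\Vert r_j-E_{\Lambda\setminus B(k,\ell)}\,r_j\Vert_2^2+Ce^{-c\ell}.
\end{equation}

\noindent\emph{Step 3: the energy balance.} Consider the real symmetric matrix
$$
N=H_A-\sum_{k\in\partial}W_k .
$$
Every $k\in A$ satisfies $|k-j|>s\ge\ell\ge R$. So no term of $N$ acts on the site $j$, and $N$ commutes with $\sigma_j$. Since $|\partial|\le Cs^{d-1}$, (\ref{current}) and (\ref{approx1}) give $\Vert N\psi\Vert\le Cs^{d-1}e^{-c\ell}$. By (\ref{form-H}),
$$
\Ea_A(r_j)=-\Da_N(r_j)-\sum_{k\in\partial}\Da_{W_k}(r_j).
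$$
We bound the first term by lemma~\ref{lem-annih} and the sum by (\ref{flux}).
\end{proof}

\subsection{Some non-asymptotic estimates}\label{sec-estimates}

We now assume $(H_2)$ as well. Fix a site $j$, and consider the non-increasing function
$$
e(s)=\Ea_{\Lambda\setminus B(j,s)}(r_j).
$$

\begin{prop}\label{prop-influence}
For all integers $s\ge C$, with $\ell=\lfloor s^{1/(m+d+3)}\rfloor$, we have
$$
e(s)\le C\,s^d\big(e^{-c\ell}+\beta(\ell)\big).
$$
\end{prop}

\begin{proof}
We first bound $e(0)$. By (\ref{doob}) and $H\psi=0$,
$$
e(0)\le\Ea_\Lambda(r_j)=\langle\sigma_jH\sigma_j-H\rangle=\pi(\nabla_jV)\le v(2R+1)^d .
$$

Take $s$ large enough that $2R\le\ell\le s/4$, and let $q$ be an integer with $2\ell\le q\le s$. Apply theorem~\ref{theo-cacc} at radius $q$, and then (\ref{H2}) to each box $B(k,\ell)$ with $k\in\partial$. These boxes lie in $B(j,q+2\ell)\setminus B(j,q-2\ell)$, and each site belongs to at most $(2\ell+1)^d$ of them. We obtain
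$$
e(q+2\ell)\le e(q)\le M\,\big[e(q-2\ell)-e(q+2\ell)\big]+\Delta,
$$
with
$$
M=C\ell^{m+d+1}\qquad\mbox{and}\qquad\Delta=Cs^d\big(e^{-c\ell}+\beta(\ell)\big).
$$
Moving $Me(q+2\ell)$ to the left hand side gives
$$
e(q+2\ell)\le\frac M{M+1}\,e(q-2\ell)+\frac\Delta{M+1}.
$$
We use this inequality at $q=2\ell,6\ell,\ldots,(4p-2)\ell$, where $p=\lfloor s/(4\ell)\rfloor$. The result is
$$
e(s)\le e(4p\ell)\le e^{-p/(M+1)}e(0)+\Delta .
$$
Finally $p\ge s/(8\ell)\ge\ell^{m+d+2}/8$, so that $p/(M+1)\ge c\ell$.
\end{proof}

Small influences of single distant spins do not yet imply that $r_j$ is close to a local function. The next lemma, which uses only $(H_1)$, deals with the joint influence of the exterior once an annulus has been averaged out.

\begin{lem}\label{lem-exterior}
Let $0\le s<\rho$, $I=B(j,s)$ and $F=\Lambda\setminus B(j,\rho)$. Then
$$
\Vert E_{I\cup F}\,r_j-E_I\,r_j\Vert_2^2\le C\,|I|\,2^{|I|}\,e^{-c(\rho-s)}.
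$$
\end{lem}

\begin{proof}
Set $g=E_{I\cup F}r_j-E_Ir_j$. For $y\in\{-1,1\}^I$, let $1_y$ be the indicator of $\{x_I=y\}$, and let $\alpha_y$ be the value of $E_Ir_j$ on this event. Let $b_y$ be the sign of $g(y,\cdot)$, which is a function of the spins in $F$. Then
$$
\Vert g\Vert_1=\sum_y\pi\big(b_y1_y(r_j-\alpha_y)\big)=\sum_y\langle b_yO_y\rangle\qquad\mbox{with}\qquad O_y=1_y(\sigma_j-\alpha_y).
$$
The operator $O_y$ is supported in $I$ and has norm at most $1+K$. Moreover $\langle O_y\rangle=\pi(1_y(r_j-\alpha_y))=0$. By (\ref{clustering}), each of the $2^{|I|}$ terms is at most $C|I|e^{-c(\rho-s)}$. We conclude with $\Vert g\Vert_2^2\le K\Vert g\Vert_1$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{theo-local}]
Since $\delta_j(\rho)\le K$, we may assume that $\rho$ is large. Take $s=\lfloor c_1\rho^{1/d}\rfloor$, and define $I$ and $F$ as in lemma~\ref{lem-exterior}. We have $|I|\le(3c_1)^d\rho$. If the constant $c_1$ is small enough, the bound in that lemma is therefore at most $Ce^{-c\rho}$.

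Apply (\ref{H2}) to the annulus $B(j,\rho)\setminus I$, whose complement is $I\cup F$. This gives
$$
\Vert r_j-E_{I\cup F}\,r_j\Vert_2^2\le\kappa\rho^m\,e(s)+K^2\beta(\rho).
$$
Combining lemma~\ref{lem-marginal}, Pythagoras' identity and proposition~\ref{prop-influence}, we find that
$$
\delta_j(\rho)\le\delta_j(s)\le\frac K2\Vert r_j-E_Ir_j\Vert_2^2\le C\rho^{m+1}\big(e^{-c\ell}+\beta(\ell)\big)+Ce^{-c\rho}.
$$
Here $\ell$ is of order $\rho^{1/(d(m+d+3))}$, and this exponent is strictly larger than $a$. For large $\rho$ we thus have $\beta(\ell)\le\beta(\rho^a)$ and $\rho^{m+1}e^{-c\ell}\le e^{-\rho^a}$. The theorem follows.
\end{proof}

\section{Path space samplers}\label{sec-sampler}

In this section $(H_1)$ holds along the whole path $(V^\theta)$. Differentiating the eigenvalue equation gives
\begin{equation}\label{derivative}
\partial_\theta\psi^\theta=-(H^\theta)^{-1}(\partial_\theta V^\theta)\psi^\theta,\qquad\mbox{and hence}\qquad\Vert\partial_\theta\psi^\theta\Vert\le nv/\gamma .
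\end{equation}

\subsection{Computing local marginals}

The following lemma is a version of the result of Osborne~\cite{osborne}. We include a proof in order to control the dependence on the accuracy.

\begin{lem}\label{lem-compute}
Let $O$ be supported in a box $B(j,\rho)$, with $\Vert O\Vert\le1$. For any $\theta\in[0,1]$ and $\zeta\in(0,1/3)$, the number $\langle\psi^\theta,O\psi^\theta\rangle$ can be computed within $\zeta$ in time
$$
\exp\Big(C\big(\rho+\log(n/\zeta)\big)^{d(d+2)}\Big).
$$
\end{lem}

\begin{proof}
Let $\ell=\lceil C\log(n/\zeta)\rceil$, and set
$$
Z^\theta=\sum_iZ_i^\theta\qquad\mbox{with}\qquad Z_i^\theta=\Ia^\theta_{i,\ell}(\partial_\theta V_i^\theta).
$$
These matrices are real antisymmetric, so the solution of $\partial_\theta U^\theta=-Z^\theta U^\theta$ with $U^0=1$ is orthogonal. By (\ref{derivative}) and lemma~\ref{lem-inverse},
$$
\big\Vert\partial_\theta\big((U^\theta)^{T}\psi^\theta\big)\big\Vert=\Vert Z^\theta\psi^\theta+\partial_\theta\psi^\theta\Vert\le Cne^{-c\ell}\le\zeta/8 .
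$$
Replacing $\psi^\theta$ by $U^\theta\psi^0$ therefore changes the expectation of $O$ by at most $\zeta/4$.

Next apply (\ref{LR}) with $q=\ell$, $g=C\sqrt\ell$, $\tau\le1$ and $p=C\ell^{d+2}$. At the cost of a further error $\zeta/4$, we may keep only the terms $Z_i^\theta$ supported in $D=B(j,\rho+p)$.

The vector $\psi^0$ is constant, so what remains is a linear differential equation in dimension $2^{|D|}$. Its coefficients are computed from (\ref{filter}). By Duhamel's formula they are bounded and Lipschitz in $\theta$, with constants polynomial in $\ell$ and $|D|$. A standard one step scheme solves the equation to the required accuracy in time polynomial in $2^{|D|}$, $\ell$ and $1/\zeta$.
\end{proof}

\subsection{Coupling estimates}

Let $\widehat\La=\sum_j\widehat r_j\nabla_j$ be a spin flip generator with semigroup $\widehat P_u$. We say that it is \emph{$\eta$-accurate} for $\pi$ if $\Vert\widehat r_j-r_j\Vert_1\le\eta$ for every $j$. Total variation distances are suprema over events.

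\begin{lem}\label{lem-coupling}
Let $\widehat\La$ be $\eta$-accurate for $\pi$. Its path law on $[0,t]$, started from $\pi$, is within $nt\eta$ of $\PP^\psi_t$. In addition, for any non-negative unit vector $\phi$ and any $T\ge0$,
$$
\Vert\phi^2\widehat P_T-\pi\Vert_{\rm tv}\le4\Vert\phi-\psi\Vert^2+4nT\eta+2e^{-\gamma T}.
$$
\end{lem}

\begin{proof}
Start the two processes at the same point, and let them flip spin $j$ together at rate $r_j\wedge\widehat r_j$ as long as they agree. They separate at rate $\sum_j|\widehat r_j-r_j|$, evaluated along the $h$-process. If the initial measure is at most $b\pi$, so is the law of the $h$-process at all later times. The mass of the event that they separate before time $T$ is then at most $bnT\eta$. The case $b=1$ is the first assertion.

For the second, let $\nu=\phi^2\wedge4\pi$. On the set $\{\phi>2\psi\}$ we have $\phi^2\le4(\phi-\psi)^2$. Hence $1-\nu(S)\le4\Vert\phi-\psi\Vert^2$. The density of $\nu$ with respect to $\pi$ has $L^2(\pi)$ norm at most $2$. For any $\Gamma\subset S$, the coupling and $(H_1)$ therefore give
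$$
\phi^2\widehat P_T(\Gamma)\ge\nu\widehat P_T(\Gamma)\ge\nu P_T(\Gamma)-4nT\eta\ge\nu(S)\,\pi(\Gamma)-2e^{-\gamma T}-4nT\eta .
$$
The claim follows by taking the supremum of $\pi(\Gamma)-\phi^2\widehat P_T(\Gamma)$.
\end{proof}

\subsection{The sampler}

\begin{proof}[Proof of theorem~\ref{theo-sampler}]
Set
$$
M=\Big\lceil\frac{16\,n^2v^2}{\gamma^2\epsilon}\Big\rceil,\qquad T=\frac1\gamma\log\frac{8M}\epsilon,\qquad\eta=\frac\epsilon{2n(4MT+t)},\qquad\theta_k=\frac kM .
$$
Note that $\log(1/\eta)\le C\lambda$. The algorithm has two stages.

\medskip\noindent\emph{Stage 1: tabulating the rates.} Fix $1\le k\le M$ and $j\in\Lambda$. For $\rho=1,2,\ldots$, compute $\delta_j^{\theta_k}(\rho)$ within $\eta^2/(32K)$, using (\ref{defect}) and lemma~\ref{lem-compute}. Stop as soon as the computed value is at most $\eta^2/(16K)$. For this radius, tabulate the marginal rate on $B(j,\rho)$ with uniform error at most $\eta/2$ and with values in $[K^{-1},K]$.

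When the search stops, the true defect is at most $3\eta^2/(32K)$. By (\ref{defect-bounds}), the marginal rate is then within $\eta/2$ of $r_j^{\theta_k}$ in $L^1(\pi^{\theta_k})$. The tables thus define a generator $\widehat\La_k$ that is $\eta$-accurate for $\pi^{\theta_k}$.

\medskip\noindent\emph{Stage 2: simulation.} Draw a uniform configuration, which has law $\pi^0$. For $k=1,\ldots,M$ in turn, run $\widehat\La_k$ for time $T$. Then run $\widehat\La_M$ for a further time $t$, and return this last trajectory.

\medskip\noindent\emph{Accuracy.} By (\ref{derivative}), we have $\Vert\psi^{\theta_k}-\psi^{\theta_{k-1}}\Vert\le nv/(M\gamma)$. Apply lemma~\ref{lem-coupling} at step $k$ with $\phi=\psi^{\theta_{k-1}}$. Markov transitions do not increase total variation distances, so the errors add up to at most
$$
M\Big(\frac{4n^2v^2}{M^2\gamma^2}+4nT\eta+2e^{-\gamma T}\Big)+nt\eta\le\epsilon .
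$$

\noindent\emph{Running time.} Each search in stage 1 stops at the latest when the defect falls below $\eta^2/(32K)$. This happens at a radius at most $\rho_\star$, provided the constant in the definition of $\rho_\star$ is large enough. That radius is finite, because the defect vanishes once $B(j,\rho)=\Lambda$.

Since $r_i^D\le K$ for all $i\in D$, every value of $\pi_D$ is at least $(2K^2)^{-|D|}$. It is therefore enough to compute $\langle\sigma_j\rangle$ and the values of $\pi_{B(j,\rho)}$ within $\zeta=\eta^2e^{-C\rho^d}$. By lemma~\ref{lem-compute}, stage 1 costs at most $\exp(C(\rho_\star+\lambda)^C)$. Stage 2 is simulated by thinning a Poisson clock of rate $K$ at each site. It uses $Kn(MT+t)\le e^{C\lambda}$ table lookups on average.

Finally, assume $(H_2)$ uniformly in $\theta$, with $\beta(\ell)\le\kappa e^{-\ell^b}$. Theorem~\ref{theo-local} then gives $\rho_\star\le C'\lambda^{C'}$, which proves the last assertion.
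\end{proof}

\section*{Appendix}
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}

\subsection*{Proof of lemma~\ref{lem-ratio}}

Write $V=V'+V''$, where $V'=\sum_{i\in B(j,R)}V_i$. Then $0\le V'\le v'$ with $v'=v(2R+1)^d$, and $V''$ does not depend on $x_j$. The operator $G=\sum_{i\ne j}\nabla_i-V''$ commutes with $\sigma_j$. By the Feynman-Kac formula on the time interval $[0,1]$,
$$
e^{-v'}f\le e^{L-V}\psi=e^{-E_0}\psi\le f\qquad\mbox{with}\qquad f=e^{\nabla_j}e^{G}\psi .
$$
The function $e^G\psi$ is positive, and
$$
e^{\nabla_j}=\frac{1+e^{-2}}2+\frac{1-e^{-2}}2\,\sigma_j .
$$
It follows that $f(x^j)/f(x)\le(1+e^{-2})/(1-e^{-2})\le2$. This proves $r_j\le2e^{v'}$. The lower bound follows from $r_j(x)\,r_j(x^j)=1$.\qed

\subsection*{Proof of lemma~\ref{lem-inverse}}

Let $\xi$ be a centred Gaussian variable with variance $2\ell$. For a real symmetric matrix $G$, define
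\begin{equation}\label{filter}
\Ia^G(O)=\int_0^\infty\PP(|\xi|>u)\,\frac{e^{\mathrm iuG}Oe^{-\mathrm iuG}-e^{-\mathrm iuG}Oe^{\mathrm iuG}}{2\mathrm i}\,du .
\end{equation}
We set $\Ia_{k,\ell}=\Ia^{G}$, where $G$ is the sum of the $h_i$ with $B(i,R)\subset B(k,\ell)$. The scalar parts of the $h_i$ cancel in (\ref{filter}), so $\psi$ does not enter the formula.

The two terms in the numerator are complex conjugate, so $\Ia^G(O)$ is real. Transposition gives $\Ia^G(O)^T=-\Ia^G(O^T)$. The norm is at most $\EE|\xi|\,\Vert O\Vert\le\sqrt{2\ell}\,\Vert O\Vert$, and the support of $\Ia_{k,\ell}(O)$ is contained in $B(k,\ell)$.

For $z\ne0$ we have
$$
\int_0^\infty\PP(|\xi|>u)\sin(zu)\,du=\frac{1-\EE\cos(z\xi)}z=\frac{1-e^{-\ell z^2}}z,
$$
and the integral vanishes at $z=0$. Since $H\psi=0$, this shows that $\Ia^H(O)\psi=(1-e^{-\ell H^2})H^{-1}O\psi$. By $(H_1)$,
$$
\Vert\Ia^H(O)\psi-H^{-1}O\psi\Vert\le\gamma^{-1}e^{-\gamma^2\ell}\,\Vert O\Vert .
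$$

It remains to compare $\Ia^H(O)$ with $\Ia_{k,\ell}(O)$. Apply (\ref{LR}) with $q=R$ and $p=\ell-2R$. There is a constant $c_2>0$ such that, for $|u|\le c_2\ell$, the evolutions of $O$ under $H$ and under $G$ differ by at most $Ce^{-c\ell}\Vert O\Vert$. The remaining times contribute at most
$$
2\Vert O\Vert\int_{c_2\ell}^\infty\PP(|\xi|>u)\,du\le Ce^{-c\ell}\,\Vert O\Vert .
$$
Thus $\Vert\Ia^H(O)-\Ia_{k,\ell}(O)\Vert\le Ce^{-c\ell}\Vert O\Vert$, and the lemma follows.\qed

\end{document}
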